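\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=.85in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hZ}{\widehat Z}
\newcommand{\tX}{\widetilde X}
\newcommand{\eig}{\mathrm{eig}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\Od}{\mathrm{O}(d)}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sk}{skew}
\DeclareMathOperator{\sym}{sym}

\begin{document}
\title{\bf Distribution of the MLE and Spectral Estimator for Orthogonal Group Synchronization at High Noise}
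\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In orthogonal group synchronization, $n$ orthogonal $d\times d$ matrices are estimated from their pairwise ratios, observed in Gaussian noise of level $\sigma$. Let $\SNR=\sigma^{-1}\sqrt{n/d}$. For $\SNR\gtrsim\sqrt d+\sqrt{\log n}$, Zhong and Ling expanded each block of the maximum likelihood estimator (MLE) with a remainder of order $\SNR^{-2}(d+\log n)$. We assume only that $\SNR$ and $n$ exceed a constant. We show that each block is the polar factor of the ground truth plus a Gaussian matrix, whose variance solves a scalar equation. The remainder has root mean square $O(\SNR^{-2}(\sqrt{d/n}+e^{-cn/\sigma^2}))$. For $\sigma\lesssim\sqrt n/(\sqrt d+\sqrt{\log n})$, we also bound all the remainders simultaneously and prove that the semidefinite relaxation is tight, which answers a question of Ling. As consequences, we obtain confidence regions with asymptotically exact coverage and the leading term of the gap between the risks of the MLE and the spectral estimator.
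\end{abstract}

\section{Introduction}

Orthogonal group synchronization is the problem of estimating $Z_1,\dots,Z_n\in\Od$ from noisy copies of the products $Z_iZ_j^\top$. Stack the unknowns into $Z\in\Od^n\subset\RR^{nd\times d}$. We study the Gaussian model
\begin{equation}\label{eq:model}
C=ZZ^\top+\sigma W,\qquad \SNR:=\sigma^{-1}\sqrt{n/d}.
\end{equation}
Here $W$ is symmetric, its diagonal $d\times d$ blocks vanish, and the entries of the blocks $W_{ij}$, $i<j$, are i.i.d.\ $\mathcal N(0,1)$. We take $n,d\ge2$ and allow $d$ to be arbitrarily large compared with $n$.

\medskip\noindent{\bf Least squares estimator}~~The MLE $\hZ$ solves the nonconvex program
\begin{equation}\label{eq:ls}\tag{LS}
\max_{S\in\Od^n}\ \lag C,SS^\top\rag .
\end{equation}

\noindent{\bf Semidefinite and spectral relaxations}~~Dropping the rank constraint on $SS^\top$ gives
\begin{equation}\label{eq:sdr}\tag{SDR}
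\max\ \lag C,\mathsf X\rag\quad\text{s.t.}\quad \mathsf X\succeq0,\quad \mathsf X_{ii}=I_d .
\end{equation}
We call \eqref{eq:sdr} \emph{tight} if $\hZ\hZ^\top$ is its only solution. A cheaper method computes the matrix $\widehat S^\eig$ of the top $d$ eigenvectors of $C$, each of length $\sqrt n$. Rounding its blocks to $\Od$ gives the spectral estimator $\hZ^\eig$.

\medskip\noindent{\bf Tightness of SDR}~~For phase synchronization, tightness was proved for $\sigma\lesssim n^{1/4}$ in \cite{BBS17} and for $\sigma\lesssim\sqrt{n/\log n}$ in \cite{ZB18}. For $\Od$, Ling \cite{L22} proved it under
\begin{equation}\label{eq:old}
\SNR\gtrsim\sqrt d+\sqrt{\log n},
\end{equation}
a condition that is still quoted as the benchmark in \cite{PHCH26}. The top eigenvectors become informative already at $\SNR=1$ \cite{BN11}. Ling therefore asked whether the MLE can be recovered for $\sigma=O(\sqrt{n/d})$, up to a logarithm \cite[Section 3]{L22}.

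\medskip\noindent{\bf Risk and uncertainty quantification}~~For bounded $d$ and $\SNR\to\infty$, the minimax risk was found in \cite{GZ23}, and the spectral estimator attains it \cite{Z22}. The work closest to ours is by Zhong and Ling \cite{ZL24}. Their main theorem states that under \eqref{eq:old}, with high probability,
\begin{equation}\label{eq:ZL}
\Big\|\hZ_i-\Big(I_d+\frac{\sigma\sqrt{n-1}}{2n}(G_i-G_i^\top)\Big)Z_iQ\Big\|_F\lesssim\SNR^{-2}\big(\sqrt d+\sqrt{\log n}\big)^2,
\end{equation}
where $G_i$ is standard Gaussian and $Q$ is a global alignment. Their proof uses one Newton step, and Luo \cite{Luo26} has since adapted it to the generalized Procrustes problem. Condition \eqref{eq:old} excludes a wide range of noise levels at which estimation is possible. Moreover, the remainder in \eqref{eq:ZL} is too large to separate the MLE from the spectral estimator. We therefore ask:
\begin{center}
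\emph{What is the law of the MLE, to all orders in the noise, when $\SNR$ is only a large constant?}
\end{center}

Theorem~\ref{thm:main} answers this question up to an exponentially small term. It replaces \eqref{eq:old} by $\SNR\gtrsim1$, and it divides the remainder in \eqref{eq:ZL} by $\sqrt n(\sqrt d+\sqrt{\log n})$. It also gives tightness for $\sigma\lesssim\sqrt n/(\sqrt d+\sqrt{\log n})$, which answers Ling's question.

Several ideas in the proof come from earlier work. Zhang \cite{Z25} replaced the normalization step in phase synchronization by a Lipschitz map, and showed that the SDR is exponentially close to the MLE at high noise. We use a matrix version of this replacement. The dual certificate is that of \cite{BBS17,L22}. We identify the law of a block by the cavity method \cite{MPV87}; see \cite{EK13} for its use in statistics. Scalar equations like \eqref{eq:tstar} below were derived nonrigorously for the groups $\mathbb Z_2$ and $\mathrm U(1)$ in \cite{JMR16}, and for message passing on compact groups in \cite{PWBM18}.

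Our contribution is a strongly concave surrogate for \eqref{eq:ls} that fixes the global rotation. Its maximizer is Lipschitz in the noise and equivariant under conjugation. These two properties turn Frobenius bounds into operator norm bounds without the loss of $\sqrt d$. Concavity also makes the mean reaction term in the cavity argument positive semidefinite, so that the polar factor removes it exactly.

\subsection{Notation}
We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\|F\|_{L^p}=(\E\|F\|_F^p)^{1/p}$. Lipschitz constants and the Wasserstein distance $W_2$ refer to $\|\cdot\|_F$. We put $I=I_d$, $\sym M=(M+M^\top)/2$ and $\sk M=(M-M^\top)/2$. A matrix is \emph{standard Gaussian} if its entries are i.i.d.\ $\mathcal N(0,1)$. The constants $c>0$, and those hidden in $\lesssim$ and $O(\cdot)$, depend at most on the parameter $\gamma$ of the theorems.

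\subsection{Organization}
Section~\ref{s:main} states the results and reduces the main theorem to three propositions. The appendices contain the remaining proofs.

\section{Main theorems}\label{s:main}

We use three normalizations of the noise level:
\[
\eps:=\SNR^{-1},\qquad s:=\frac\sigma n,\qquad \tau:=s\sqrt{n-1}.
\]
They satisfy $\eps=s\sqrt{nd}$ and $\tau\sqrt d\le\eps\le\tau\sqrt{2d}$. For a square matrix with SVD $U\Sigma V^\top$, the polar factor $\PP(U\Sigma V^\top)=UV^\top$ is a nearest orthogonal matrix. We fix a measurable choice on singular matrices, and let $\PP$ act on stacked matrices block by block. Set $d_F(S,S')=\min_{O\in\Od}\|S-S'O\|_F$.

Let $G$ be a $d\times d$ standard Gaussian matrix and $\mu(t):=d^{-1}\E\Tr\PP(I+tG)$. The \emph{effective noise level} $t_*$ is defined by
\begin{equation}\label{eq:tstar}
t_*\,\mu(t_*)=\tau,\qquad \tau\le t_*\le2\tau .
\end{equation}
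By Lemma~\ref{lem:mu}, for small $\eps$ this equation has exactly one solution, and
\begin{equation}\label{eq:texp}
t_*=\tau\Big(1+\frac{(d-1)\tau^2}{4}+O(\eps^3)\Big).
\end{equation}

\subsection{Distributional guarantees}
\subsubsection{Distribution of the MLE}

\begin{theorem}[\bf Distribution of the MLE]\label{thm:main}
For every $\gamma\in(0,1)$ there is a constant $C_\gamma$ such that the following holds whenever $\SNR\ge C_\gamma$ and $n\ge C_\gamma$. Put
\[
Q=\PP(Z^\top\hZ),\qquad q=\exp\Big(-(1-\gamma)\frac{n}{2\sigma^2}\Big).
\]
There are $d\times d$ matrices $G_1,\dots,G_n$, each standard Gaussian, such that the decomposition
\begin{equation}\label{eq:main}
\hZ_i=\PP(I+t_*G_i)\,Z_iQ+E_i,\qquad 1\le i\le n,
\end{equation}
has the following properties.
\begin{enumerate}
\item[(a)] For every $i$, \ $\|E_i\|_{L^2}\lesssim\SNR^{-2}\big(\sqrt{d/n}+\sqrt q\big)$.
\item[(b)] With probability at least $1-n^{-3}-nq$, \eqref{eq:sdr} is tight, $\det\hZ_i=\det(Z_iQ)$ for all $i$, and
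\[
\max_{1\le i\le n}\|E_i\|_F\lesssim\SNR^{-2}\,\frac{\sqrt d+\sqrt{\log n}}{\sqrt n}.
\]
\item[(c)] For $i\ne j$, the law of $(\hZ_iQ^\top Z_i^\top,\hZ_jQ^\top Z_j^\top)$ is within $W_2$-distance $O(\eps\sqrt{d/n}+\eps^2\sqrt q)$ of the law of two independent copies of $\PP(I+t_*G)$.
\end{enumerate}
\end{theorem}

We first discuss the range of noise levels. The random part of the leading term in \eqref{eq:main} has size $\eps\sqrt d$. So the relative error in (a) tends to zero when $n\to\infty$ and $\sigma=o(\sqrt n)$. This includes constant $\SNR$ with $d\to\infty$, and fixed $d$ with $\SNR\to\infty$ arbitrarily slowly. Parts (a) and (c) do not require tightness.

Part (b) has probability at least $1-2n^{-3}$ when $\sigma\le c\sqrt n/(\sqrt d+\sqrt{\log n})$. For $\gamma<1/2$ its probability tends to one under the weaker condition
\[
\sigma\le\min\bigg\{C_\gamma^{-1}\sqrt{\frac nd},\ \sqrt{\frac{(1-2\gamma)n}{2\log n}}\bigg\}.
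\]
The first bound is a constant factor away from the spectral threshold. In the second, the factor $2\log n$ is the best possible for (b). Indeed, take $Z_i=\mathrm{diag}(z_i,1,\dots,1)$. The determinants then recover all the signs $z_iz_j$ in $\mathbb Z_2$-synchronization, which is impossible for $\sigma^2\ge(1+\gamma)n/(2\log n)$ \cite{BBS17}.

Next, Theorem~\ref{thm:main} implies \eqref{eq:ZL} for $n\ge C_\gamma$. With high probability $\max_i\|G_i\|\lesssim\sqrt d+\sqrt{\log n}$. Linearizing \eqref{eq:main} by \eqref{eq:texp} and \eqref{eq:lin} then gives \eqref{eq:ZL} with its right side divided by $\sqrt d$. To gain the factor $\sqrt n$ one has to leave the tangent space. If $K$ is skew-symmetric and $\|K\|\le1$, then $I+K$ has singular values $(1+\sigma_k(K)^2)^{1/2}$, so its distance to $\Od$ is at least $c\|K\|_F^2/\sqrt d$. For the linear term of \eqref{eq:ZL}, this is of order $\eps^2\sqrt d$.

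\subsubsection{Distribution of the spectral estimator}

The spectral estimator has a law of the same form, with the effective noise level
\[
t_\eig:=\frac{\sigma}{\sqrt{n-\sigma^2d}} .
\]

\begin{theorem}[\bf Distribution of the spectral estimator]\label{thm:eig}
Let $\gamma\in(0,1)$ and $\SNR\ge1+\gamma$. On an enlarged probability space there are independent standard Gaussian matrices $G_1,\dots,G_n$ such that the matrix $S^\sharp$ with blocks $(I+t_\eig G_i)Z_i$ satisfies
\[
\frac1n\,\E\, d_F^2\big(\widehat S^\eig,\sqrt{1-\eps^2}\,S^\sharp\big)\lesssim\frac{\eps^2d}{n}.
\]
If $\SNR\ge3$, then also $n^{-1}\E\,d_F^2(\hZ^\eig,\PP(S^\sharp))\lesssim\eps^2d/n+e^{-cn/\sigma^2}$.
\end{theorem}

For fixed $d$, this limit of the eigenvectors is classical \cite{BN11,MV21}. The theorem adds a rate that is uniform in $d$, which lets us compare the two estimators.

\begin{corollary}[\bf Comparison of the risks]\label{cor:risk}
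If $n$ and $\SNR$ exceed an absolute constant, then
\[
\frac{\E\,d_F^2(\hZ^\eig,Z)}{\E\,d_F^2(\hZ,Z)}=1+\frac{d+1}{2d}\,\SNR^{-2}+O\big(\SNR^{-3}+n^{-1/2}\big).
\]
\end{corollary}

Thus the MLE has strictly smaller risk when $\SNR$ lies between a large constant and $cn^{1/4}$. Zhong and Ling \cite{ZL24} pointed to a second-order advantage of the MLE on the basis of upper bounds and simulations.

Our results leave the following questions open.
\begin{itemize}
\item When both $d$ and $\SNR$ are fixed, the term $\sqrt q$ does not vanish, and we do not identify the exact limit law of the MLE. We also do not treat the MLE for $1<\SNR<C_\gamma$.
\item We do not prove that tightness itself fails above $\sigma=\sqrt{n/(2\log n)}$.
\item The proofs use Gaussian concentration and invariance, so other noise models need further ideas.
\end{itemize}

\subsection{Confidence region}

As in \cite{ZL24}, estimate $\sigma^2$ by $\widehat\sigma^2=\|C-\hZ\hZ^\top\|_F^2/(n(n-1)d^2)$. Let $\widehat t$ solve \eqref{eq:tstar} with $\widehat\sigma$ in place of $\sigma$, and choose it arbitrarily if there is no unique solution. Let $F_t$ be the distribution function of $\|\PP(I+tG)-I\|_F$. Both $\mu$ and $F_t$ can be computed by simulating $d\times d$ matrices. Define
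\[
{\rm CR}_{i,1-\alpha}:=\big\{O\in\Od:\ F_{\widehat t}\,(\|\hZ_i-O\|_F)\le1-\alpha\big\}.
\]

\begin{corollary}[\bf Exact coverage]\label{cor:CR}
Let $n\to\infty$ with $\SNR$ above a sufficiently large absolute constant, $\sigma=o(\sqrt n)$ and $d=o(\min\{n,\sqrt n\,\SNR\})$. Then $\Pr(Z_iQ\in{\rm CR}_{i,1-\alpha})\to1-\alpha$ for each $i$ and $\alpha\in(0,1)$.
\end{corollary}

Unlike the region of \cite{ZL24}, this one contains no unspecified constant and is not conservative.

\subsection{Proof outline of Theorem~\ref{thm:main}: distribution of the MLE}\label{ss:outline}

Replacing $C_{ij}$ by $Z_i^\top C_{ij}Z_j$ preserves the law of the noise and replaces $\hZ_i$ by $Z_i^\top\hZ_i$. Also, $Z_iGZ_i^\top$ is standard Gaussian whenever $G$ is. We therefore assume $Z_i=I$ in all proofs. Put
\[
A=sW,\qquad \rho=\frac{\gamma}{100},\qquad\delta=\rho^2,\qquad q_0=\exp\Big(-\frac{1-\gamma/2}{2\tau^2}\Big),
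\]
so that $C/n=ZZ^\top/n+A$. We take $C_\gamma$ as large as needed. Since $q_0\le e^{-\gamma/(4\tau^2)}q$,
\begin{equation}\label{eq:q}
4q_0\le q,\qquad d^2q_0\lesssim d^2\tau^4q\le\eps^4q .
\end{equation}

For a matrix $Y$ with $d$ columns let $\Delta(Y)=Y^\top Y/(2n)$. Every $S\in\Od^n$ satisfies
\begin{equation}\label{eq:id}
\sym(Z^\top S/n)=I-\Delta(S-Z).
\end{equation}
If $S$ is rotated so that $Z^\top S$ is symmetric, it follows that
\[
\frac1{2n}\lag C,SS^\top\rag=\lag Z,S\rag+\frac12\lag S,AS\rag+\frac n2\|\Delta(S-Z)\|_F^2-\frac{nd}2 .
\]
The quartic term has small curvature near $Z$. We truncate it, subtract a multiple of $\|S\|_F^2$ (a constant on $\Od^n$), and pass to the convex hull of $\Od^n$.

Let $\varphi(x)=\min(x,\delta)$ and $\psi(x)=\int_0^x\varphi$. Consider $k\in\{n-1,n\}$ blocks, with $Z$ the stack of $k$ identities. For a symmetric $B\in\RR^{kd\times kd}$ with $\|B\|\le\delta$ and a field $H\in\RR^{kd\times d}$, the \emph{surrogate problem} is
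\begin{equation}\label{eq:sur}
\max_{\|X_1\|,\dots,\|X_k\|\le1}\ \lag Z+H,X\rag+\frac12\lag X,BX\rag+n\Tr\psi(\Delta(X-Z))-\frac\rho2\|X\|_F^2 .
\end{equation}
Let $\eta$ act on each block by replacing every singular value $x$ by $\min(x/\rho,1)$. Then $\eta(h)$ is the projection of $h/\rho$ onto the feasible set, so $\eta$ is $\rho^{-1}$-Lipschitz. Moreover, $\eta(h_i)=\PP(h_i)$ if $\sigma_{\min}(h_i)\ge\rho$.

\begin{lemma}\label{lem:sur}
Problem \eqref{eq:sur} has a unique maximizer $X(B,H)$, which is the unique solution of
\begin{equation}\label{eq:fp}
X=\eta\big(Z+H+BX+(X-Z)\varphi(\Delta(X-Z))\big).
\end{equation}
The map $H\mapsto X(B,H)$ is the gradient of a convex function, and
\begin{equation}\label{eq:stab}
\|X(B,H)-X(B',H')\|_F\le\frac2\rho\,\big\|H-H'+(B-B')X(B',H')\big\|_F .
\end{equation}
\end{lemma}

Let $\bar A$ be the Frobenius projection of $A$ onto the convex set of symmetric matrices with zero diagonal blocks and operator norm at most $\delta$. From now on,
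\[
X=X(\bar A,0),\qquad Y=X-Z,\qquad\Delta=\Delta(Y),\qquad h=Z+\bar AX+Y\varphi(\Delta),
\]
so that $X=\eta(h)$. Let $r=\|X-\PP(h)\|_F$, which is the distance from $X$ to $\Od^n$.

\begin{proposition}[\bf Blockwise control of the surrogate]\label{prop:apriori}
Each of the events $\{\|h_i-I\|>1-\rho\}$, $\{\|A\|>\delta\}$ and $\{\|\Delta\|>\delta\}$ has probability at most $q_0$. Moreover, $\E r^2\le ndq_0$.
\end{proposition}

\begin{proposition}[\bf Distribution of the surrogate]\label{prop:cavity}
For each $i$ there is a standard Gaussian $G_i$ such that $O_i=\PP(I+t_*G_i)$ has the following properties.
\begin{enumerate}
\item[(a)] $\|X_i-O_i\|_{L^2}\lesssim\eps^2(\sqrt{d/n}+\sqrt q)$.
\item[(b)] Suppose $nq\le1$. Outside an event of probability $n^{-4}+q_0$, the conditions $\|A\|\le\delta$ and $r=0$ imply $\|X_i-O_i\|_F\lesssim\eps^2(\sqrt d+\sqrt{\log n})/\sqrt n$.
\item[(c)] For $j\ne i$ there is a matrix $X_j^{(i)}$, independent of $G_i$, with $\|X_j-X_j^{(i)}\|_{L^2}\lesssim\eps\sqrt{d/n}+\eps^2\sqrt q$.
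\end{enumerate}
\end{proposition}

\begin{proposition}[\bf Distance between the MLE and the surrogate]\label{prop:compare}
On the event $\Omega=\{\|A\|\le\delta,\ \|\Delta\|\le\delta,\ r\le\delta\sqrt n\}$, the matrix $Z^\top\hZ$ is invertible and $\|\hZ Q^\top-X\|_F\lesssim r$. If in addition $r=0$, then \eqref{eq:sdr} is tight.
\end{proposition}

These statements are proved in Appendix~\ref{app:mle}. They imply the theorem as follows.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
(a) The value of \eqref{eq:ls} is convex in $W$, hence differentiable almost everywhere. So $\hZ\hZ^\top$ is almost surely unique. On $\Omega$ it determines $\hZ Q^\top$. Since $\Omega$ is invariant under permutations of the blocks, the matrices $(\hZ_iQ^\top-X_i)1_\Omega$ are identically distributed. Proposition~\ref{prop:apriori} and Markov's inequality give $\Pr(\Omega^c)\lesssim dq_0$. By Proposition~\ref{prop:compare} and \eqref{eq:q},
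\begin{equation}\label{eq:ZX}
\E\|\hZ_iQ^\top-X_i\|_F^2\lesssim\frac{\E r^2}{n}+d\,\Pr(\Omega^c)\lesssim d^2q_0\lesssim\eps^4q .
\end{equation}
Now apply Proposition~\ref{prop:cavity}(a).

(b) We may assume $nq\le1$. With probability at least $1-(n+2)q_0$, none of the events in Proposition~\ref{prop:apriori} occurs. Then $\sigma_{\min}(h_i)\ge\rho$ and $\det h_i>0$ for all $i$, so $r=0$ and $\det X_i=1$. By Proposition~\ref{prop:compare}, \eqref{eq:sdr} is tight and $\hZ Q^\top=X$. Apply Proposition~\ref{prop:cavity}(b) to every $i$. The total failure probability is at most $(2n+2)q_0+n^{-3}\le nq+n^{-3}$.

(c) The pair $(O_i,X_j^{(i)})$ has independent components. By \eqref{eq:ZX} and Proposition~\ref{prop:cavity}, its $L^2$ distance from $(\hZ_iQ^\top,\hZ_jQ^\top)$ is $O(\eps\sqrt{d/n}+\eps^2\sqrt q)$. The same bound holds for $\|X_j^{(i)}-O_j\|_{L^2}$. The triangle inequality for $W_2$ finishes the proof.
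\end{proof}

\subsection{Proof outline of Theorem~\ref{thm:eig}: distribution of the spectral estimator}

Adding independent diagonal blocks to $A$ makes the noise orthogonally invariant. The resolvent on the orthogonal complement of $Z$ then gives $d$ approximate eigenvectors with eigenvalue $1+\eps^2$. By invariance they are close to $Z$ plus a Gaussian matrix, and the spectral gap transfers this to $\widehat S^\eig$. Appendix~\ref{app:eig} gives the full proof.

\appendix

\section{Gaussian concentration and the polar factor}

We use the following standard facts. Let $g$ be a standard Gaussian vector. If $f$ is $\ell$-Lipschitz, then $\Pr(f(g)>\E f+x)\le e^{-x^2/(2\ell^2)}$. If $f$ is locally Lipschitz and $p\ge2$, then $\mathrm{Var} f\le\|\nabla f\|_{L^2}^2$ and $\|f-\E f\|_{L^p}\lesssim\sqrt p\,\|\nabla f\|_{L^p}$ \cite{Led01,P86}.

An $N\times d$ standard Gaussian matrix has expected operator norm at most $\sqrt N+\sqrt d$. An $N\times N$ GOE matrix with off-diagonal variance one has $\E\lambda_{\max}\le2\sqrt N$ \cite{DS01}. Let $D$ be an independent block diagonal Gaussian matrix such that $\widetilde A=A+D$ is $s$ times a GOE matrix. Jensen's inequality gives $\E\lambda_{\max}(A)\le\E\lambda_{\max}(\widetilde A)\le2\eps$. By concentration,
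\begin{equation}\label{eq:norm}
\max\big\{\Pr(\|A\|>2\eps+x),\ \Pr(\|\widetilde A\|>2\eps+x)\big\}\le2e^{-x^2/(4s^2)} .
\end{equation}

\begin{lemma}\label{lem:conc}
Let $F=F(g)\in\RR^{d\times d}$ be locally Lipschitz and of polynomial growth, with Jacobian matrix $J$. For $p\ge2$,
\begin{equation}\label{eq:poinc}
\|F-\E F\|_{L^p}\lesssim\|J\|_{L^2}+\sqrt p\,\big\|\|J\|\big\|_{L^p}\lesssim(d+\sqrt p)\big\|\|J\|\big\|_{L^p}.
\end{equation}
If $F$ is $\ell$-Lipschitz and $OFO^\top$ has the law of $F$ for every $O\in\Od$, then $\E F$ is a multiple of $I$ and
\begin{equation}\label{eq:equiv}
\E\|F\|\lesssim\frac{\|F\|_{L^2}}{\sqrt d}+\ell\sqrt d .
\end{equation}
\end{lemma}
\begin{proof}
The variance bound, summed over the entries, gives $\E\|F-\E F\|_F\le\|J\|_{L^2}$. Now apply the $L^p$ bound to $\|F-\E F\|_F$, whose gradient has length at most $\|J\|$. The second inequality in \eqref{eq:poinc} holds because $J$ has rank at most $d^2$.

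Under the invariance assumption, $\E F$ commutes with $\Od$. Hence it is scalar, and $\|\E F\|=\|\E F\|_F/\sqrt d$. Also $\|F-\E F\|\le2\max u^\top(F-\E F)v$, where $u,v$ range over a $1/4$-net of the sphere with at most $9^d$ points. Each term is centered and $\ell$-Lipschitz, so the maximum has expectation $O(\ell\sqrt d)$.
\end{proof}

We also need some deterministic facts. An $\ell$-Lipschitz scalar function is $\ell$-Lipschitz on symmetric matrices. By symmetric dilation, the same holds for an odd function applied to singular values. Next, as in \cite{Li95},
\begin{equation}\label{eq:li}
\|\PP(x)-\PP(y)\|_F\le\frac{2\|x-y\|_F}{\sigma_{\min}(y)}
\end{equation}
for $x,y\in\RR^{d\times d}$. Indeed,
\[
\lag\PP(x)-\PP(y),x-y\rag\ge\lag\PP(y)-\PP(x),y\rag\ge\tfrac12\sigma_{\min}(y)\|\PP(x)-\PP(y)\|_F^2 .
\]
Differentiating the power series of $\PP(I+E)=(I+E)(I+E+E^\top+E^\top E)^{-1/2}$ gives
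\begin{equation}\label{eq:dP}
\|\mathrm D\PP(I+E)[K]-\sk K\|_F\lesssim\|E\|\,\|K\|_F\qquad\text{for }\|E\|\le1/4 .
\end{equation}
Integrating this bound, and using \eqref{eq:li} when $\|E\|>1/4$, we get for every $E$
\begin{equation}\label{eq:lin}
\|\PP(I+E)-I-\sk E\|_F\lesssim\|E\|\,\|E\|_F .
\end{equation}
Finally, suppose $S^\top S=S'^\top S'=nI$, and write $S'=SV+U$ with $S^\top U=0$. Then $\|V\|\le1$ and
\begin{equation}\label{eq:dF}
d_F^2(S',S)=2n\sum_k(1-\sigma_k(V))\le2n\Tr(I-VV^\top)=2\|U\|_F^2 .
\end{equation}

\begin{lemma}\label{lem:mu}
Let $\mathcal R(t)=\E\|\PP(I+tG)-I\|_F^2=2d(1-\mu(t))$. If $t\sqrt d$ is below a small absolute constant, then
\[
\mathcal R'(t)=\big(1+O(t\sqrt d)\big)\,t\,d(d-1),\qquad \mathcal R(t)=\big(1+O(t\sqrt d)\big)\,\frac{t^2d(d-1)}2 .
\]
Hence, for small $\eps$, we have $(t\mu(t))'\ge1/2$ on $(0,2\tau]$, equation \eqref{eq:tstar} has a unique solution, and \eqref{eq:texp} holds.
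\end{lemma}
\begin{proof}
Let $v(E)=\eta(I+E)-I$, where in this proof $\eta$ is defined with $\rho=1/2$. The map $v$ is $2$-Lipschitz. By \eqref{eq:dP}, for almost every $t$ the derivative of $v(tG)$ differs from $\sk G$ by $O(t\|G\|\|G\|_F)$ in Frobenius norm. (This is trivial when $t\|G\|>1/4$.) Since $v(0)=0$,
\[
\frac{\mathrm d}{\mathrm dt}\E\|v(tG)\|_F^2=2t\,\E\|\sk G\|_F^2+O\big(t^2\,\E\|G\|\|G\|_F^2\big)=t\,d(d-1)+O(t^2d^{5/2}).
\]
The function $k(E)=\|\PP(I+E)-I\|_F^2-\|v(E)\|_F^2$ is bounded by $4d$ and vanishes for $\|E\|\le1/2$. Differentiating the Gaussian density and using the Cauchy--Schwarz inequality gives
\[
\frac{\mathrm d}{\mathrm dt}\E k(tG)=\frac1t\,\E\big[k(tG)(\|G\|_F^2-d^2)\big]=O\big(t^{-1}d^2e^{-c/t^2}\big)=O(t^2d^2).
\]
As $\mathcal R$ is smooth for $t>0$ and $\mathcal R(0+)=0$, both estimates follow. They give $(t\mu)'=1-O(t^2d)$. Together with $\mu\le1$, this gives existence and uniqueness of $t_*$. Then \eqref{eq:texp} follows from $t_*=\tau/\mu(t_*)$.
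\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:mle}

\subsection{Supporting lemmas}

\begin{proof}[\bf Proof of Lemma~\ref{lem:sur}]
The gradient of $Y\mapsto n\Tr\psi(\Delta(Y))$ is $Y\varphi(\Delta(Y))$. It applies the odd function $y\mapsto y\min(y^2/(2n),\delta)$ to the singular values of $Y$, so it is $3\delta$-Lipschitz. Thus the argument of $\eta$ in \eqref{eq:fp} is $4\delta$-Lipschitz in $X$. Since $4\delta\le\rho/2$, the objective $f$ of \eqref{eq:sur} is strongly concave.

A feasible $X$ is the maximizer exactly when it equals the projection of $X+\rho^{-1}\nabla f(X)$ onto the feasible set. This is \eqref{eq:fp}. The right side of \eqref{eq:fp} is $1/2$-Lipschitz in $X$, so subtracting two such equations gives \eqref{eq:stab}. The optimal value is a maximum of affine functions of $H$, hence convex. Its gradient is the unique maximizer, by Danskin's theorem.
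\end{proof}

We regard all random matrices in this subsection as functions of the standard Gaussian vector $g=(W_{ij})_{i<j}$. Put
\[
\kappa_p=\eps^2\,\frac{\sqrt d+\sqrt p}{\sqrt n}.
\]

\begin{lemma}\label{lem:size}
The matrix $X$ is $(4\tau/\rho)$-Lipschitz in $g$, and each $h_i$ is $(1+16\rho)\tau$-Lipschitz. We have $\E\|h_i-I\|\lesssim\eps$ and $\E\|Y\|\lesssim\eps\sqrt n$. Moreover, $\E\Delta=\delta_0I$ with $\delta_0=\E\|Y_1\|_F^2/(2d)\le\delta$, and for $2\le p\le n$,
\begin{equation}\label{eq:Delta}
\|\Delta-\delta_0I\|_{L^p}\lesssim\kappa_p,\qquad\frac1n\big\|\,\|Y\|\,\|Y_1\|_F\big\|_{L^p}\lesssim\kappa_p .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Lipschitz bounds.} Let primes refer to a second input $g'$. Projections onto convex sets are $1$-Lipschitz, so $\|\bar A-\bar A'\|_F\le\sqrt2s\|g-g'\|$. Together with \eqref{eq:stab} and $\|X'\|\le\sqrt n$, this gives the bound for $X$.

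The matrix $\bar A-\bar A'$ is symmetric with zero diagonal blocks. So its $i$th block row has Frobenius norm at most $s\|g-g'\|$ and multiplies only $n-1$ blocks of $X$. Hence
\[
\|h_i-h_i'\|_F\le s\sqrt{n-1}\,\|g-g'\|+4\delta\|X-X'\|_F\le(1+16\rho)\tau\|g-g'\| .
\]

\emph{Symmetry.} The law of $A$ is invariant under permutations of the blocks. It is also invariant under the simultaneous conjugation $A_{ij}\mapsto OA_{ij}O^\top$ for $O\in\Od$. By uniqueness, $\bar A$, $X$ and $h$ are equivariant under both operations. So the blocks of $Y$ and of $h$ are exchangeable, and the laws of $Y_i$, $h_i$ and $\Delta$ are invariant under conjugation.

\emph{Size.} We have $X(0,0)=Z$ and $\|\bar A\|\le\|A\|$. Thus \eqref{eq:stab} gives $\|Y\|_F\lesssim\|A\|\sqrt{nd}$, and then also $\|h-Z\|_F\lesssim\|A\|\sqrt{nd}$. By \eqref{eq:norm} and exchangeability,
\[
\|Y_i\|_{L^2}+\|h_i-I\|_{L^2}\lesssim\eps\sqrt d .
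\]
The matrix $\E\Delta$ is scalar and has trace $\E\|Y_1\|_F^2/2$. This gives the formula for $\delta_0$, and $\delta_0=O(\eps^2)\le\delta$. Next, \eqref{eq:equiv} gives
\[
\E\|Y_i\|+\E\|h_i-I\|\lesssim\eps+\tau\sqrt d\lesssim\eps .
\]
Since $\mathrm{Var}\|Y_i\|\lesssim\tau^2$ and $\|Y\|^2\le\sum_i\|Y_i\|^2$, we get $\E\|Y\|\lesssim\eps\sqrt n$.

For $p\le n$, concentration shows that $\|Y\|$ and $\|Y_1\|_F$ have $L^{2p}$ norms $O(\eps\sqrt n)$ and $O(\eps(\sqrt d+\sqrt p))$, respectively. This proves the second bound in \eqref{eq:Delta}. The Jacobian of $\Delta$ has operator norm $O(\tau\|Y\|/n)$. By \eqref{eq:poinc}, $\|\Delta-\delta_0I\|_{L^p}\lesssim(d+\sqrt p)\tau\eps/\sqrt n\le\kappa_p$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:apriori}}

\begin{proof}
By Lemma~\ref{lem:size}, $\E\|h_i-I\|\le\rho$ when $C_\gamma$ is large. Gaussian concentration gives
\[
\Pr(\|h_i-I\|>1-\rho)\le\exp\Big(-\frac{(1-2\rho)^2}{2(1+16\rho)^2\tau^2}\Big)\le\exp\Big(-\frac{1-36\rho}{2\tau^2}\Big)\le q_0 .
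\]
The events $\{\|A\|>\delta\}$ and $\{\|\Delta\|>\delta\}=\{\|Y\|>\sqrt{2n\delta}\}$ have probability at most $2e^{-cn/\tau^2}$, by \eqref{eq:norm} and Lemma~\ref{lem:size}. This is at most $q_0$ for $n\ge C_\gamma$. Finally, block $i$ contributes at most $d$ to $r^2$, and it contributes nothing if $\|h_i-I\|\le1-\rho$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cavity}}

\begin{proof}
By symmetry take $i=1$. Let $2\le p\le n/2$, so that $\kappa_{2p}\lesssim\eps\sqrt d$. A subscript ``$-$'' removes the first block. Write
\[
A=\begin{pmatrix}0&a^\top\\a&A'\end{pmatrix},\qquad\Phi(H)=X\big(A'1_{\{\|A'\|\le\delta\}},H\big),
\]
where $\Phi$ is the surrogate on $n-1$ blocks. The map $\Phi$ is $(2/\rho)$-Lipschitz and depends only on $A'$. The matrix $a$ has i.i.d.\ $\mathcal N(0,s^2)$ entries and is independent of $A'$. The $L^{2p}$ norms of $\|a\|$ and $\|a\|_F$ are $O(\eps)$ and $O(\eps\sqrt d)$. Define
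\[
V=\PP(\Phi(0)),\quad u=\Phi(0)-V,\quad G_1=\frac{a^\top V}{\tau},\quad m_0=1-\delta_0,\quad O=\PP(m_0I+\tau G_1).
\]
Since $V^\top V=(n-1)I$, the matrix $G_1$ is standard Gaussian and independent of $A'$. Each of the events
\[
\Omega_1=\{\|A\|\le\delta\},\qquad\Omega_2=\{\tau\|G_1\|\le1-3\rho\}
\]
fails with probability at most $q_0$. For $\Omega_2$ this follows from concentration, because $\tau\E\|G_1\|\le2\eps\le\rho$.

\medskip\noindent{\bf Step 1: the reaction term.} Let $T(H)=H^\top(\Phi(H)-\Phi(0))$ and $\Theta=\E[T(a)\mid A']$. We claim that
\begin{equation}\label{eq:react}
\Theta=\Theta^\top\succeq0,\qquad\|T(aO)-\Theta\|_{L^p}\lesssim\kappa_p .
\end{equation}
By Lemma~\ref{lem:sur}, $\Phi=\nabla f$ for a convex function $f$. Gaussian integration by parts gives
\[
\Theta_{kl}=s^2\sum_{j=1}^{(n-1)d}\E\Big[\frac{\partial^2f}{\partial H_{jk}\,\partial H_{jl}}(a)\,\Big|\,A'\Big].
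\]
This is a sum of principal submatrices of a positive semidefinite matrix, which proves the first claim.

The derivative of $T$ is $\dot H\mapsto\dot H^\top(\Phi(H)-\Phi(0))+H^\top\mathrm D\Phi(H)[\dot H]$. Its operator norm is $O(\|H\|_F)$. The first summand has Hilbert--Schmidt norm $\sqrt d\,\|\Phi(H)-\Phi(0)\|_F\lesssim\sqrt d\,\|H\|_F$. The second has rank at most $d^2$, so its Hilbert--Schmidt norm is $O(d\|H\|)$. Applying \eqref{eq:poinc} conditionally on $A'$ yields
\begin{equation}\label{eq:Ta}
\|T(a)-\Theta\|_{L^p}\lesssim s\,\eps d+\sqrt p\,s\,\eps\sqrt d=\kappa_p .
\end{equation}

It remains to deal with the dependence of $O$ on $a$. Let $\Pi=VV^\top/(n-1)$, let $a^*$ be an independent copy of $a$, and set
\[
H=(\mathrm{Id}-\Pi)aO+\Pi a^*.
\]
Given $A'$, the matrix $O$ is a function of $\Pi a$. The matrix $(\mathrm{Id}-\Pi)a$ is independent of $\Pi a$, and its law is invariant under right multiplication by $\Od$. Hence $(A',H)$ has the law of $(A',a)$, and \eqref{eq:Ta} holds for $T(H)$.

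The difference $U=aO-H=\Pi(aO-a^*)$ satisfies $\|U\|\le\|\Pi a\|+\|\Pi a^*\|$. As $\Pi$ has rank $d$, the $L^{2p}$ norm of $\|U\|$ is $O(s(\sqrt d+\sqrt p))$. Also,
\[
\|T(aO)-T(H)\|_F=\big\|(aO)^\top(\Phi(aO)-\Phi(H))+U^\top(\Phi(H)-\Phi(0))\big\|_F\lesssim\|U\|\big(\sqrt d\,\|a\|+\|H\|_F\big).
\]
The right side has $L^p$ norm $O(s(\sqrt d+\sqrt p)\eps\sqrt d)=O(\kappa_p)$. This proves \eqref{eq:react}.

\medskip\noindent{\bf Step 2: an equation for the first block.} Work on $\Omega_1$, where $\bar A=A$ and $\|a\|,\|A'\|\le\delta$. The last $n-1$ block rows of \eqref{eq:fp} say that
\begin{equation}\label{eq:rest}
X_-=\Phi(aX_1+e),\qquad e:=Y_-\big(\varphi(\Delta(Y))-\varphi(\Delta(Y_-))\big).
\end{equation}
Here $\Delta(Y)-\Delta(Y_-)=Y_1^\top Y_1/(2n)$ and $\|Y_1\|\le2$. So $\|e\|_F\le\|Y\|\|Y_1\|_F/n$, and \eqref{eq:Delta} controls $e$. The first block row reads
\[
X_1=\eta\big(m_0I+\delta_0X_1+a^\top X_-+Y_1(\varphi(\Delta)-\delta_0I)\big).
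\]
Define $\xi(x)=\eta(m_0I+\delta_0x+a^\top\Phi(ax))$ for $x\in\RR^{d\times d}$. Its Lipschitz constant is at most $(\delta+2\delta^2/\rho)/\rho\le1/2$. Since $\varphi(\delta_0)=\delta_0$, the last two displays give
\[
\|X_1-\xi(X_1)\|_F\lesssim\|e\|_F+\|\Delta-\delta_0I\|_F .
\]

On $\Omega_2$ we have $m_0I+\tau G_1=O\Sigma$ with $\Sigma\succeq\rho I$. Moreover, $a^\top\Phi(aO)=\tau G_1+a^\top u+O\,T(aO)$. Therefore
\[
\xi(O)=\eta\big(O(\Sigma+\delta_0I+\Theta)+a^\top u+O(T(aO)-\Theta)\big).
\]
Because $\Theta$ is symmetric and positive semidefinite, $\eta(O(\Sigma+\delta_0I+\Theta))=O$. So $X_1$ and $O$ are both approximate fixed points of the contraction $\xi$. We conclude that on $\Omega_1\cap\Omega_2$,
\begin{equation}\label{eq:key}
\|X_1-O\|_F\lesssim\Xi+\|a^\top u\|_F,\qquad\Xi:=\|e\|_F+\|\Delta-\delta_0I\|_F+\|T(aO)-\Theta\|_F .
\end{equation}
By \eqref{eq:Delta} and \eqref{eq:react}, $\|\Xi\|_{L^p}\lesssim\kappa_p$.

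\medskip\noindent{\bf Step 3: the term $a^\top u$.} The number $\|u\|_F$ is the distance from $\Phi(0)$ to $\Od^{n-1}$. Thus \eqref{eq:rest} gives, on $\Omega_1$,
\begin{equation}\label{eq:u}
\|X_--\Phi(0)\|_F\lesssim\|a\|_F+\|e\|_F,\qquad\|u\|_F\lesssim\|a\|_F+\|e\|_F+r .
\end{equation}
As $\|u\|_F^2\le nd$ always holds, $\E\|u\|_F^2\lesssim\eps^2d+ndq_0$. By independence, $\E\|a^\top u\|_F^2=s^2d\,\E\|u\|_F^2$, and $s^2d=\eps^2/n$. Use \eqref{eq:key} on $\Omega_1\cap\Omega_2$, and $\|X_1-O\|_F^2\le4d$ elsewhere. Together with \eqref{eq:q}, this gives
\begin{equation}\label{eq:omega}
\omega:=\|X_1-O\|_{L^2}\lesssim\kappa_2+\sqrt{dq_0}\lesssim\eps^2\big(\sqrt{d/n}+\sqrt q\big).
\end{equation}

For a tail bound put $\zeta=\|a^\top u\|_F/\|u\|_F$, with $\zeta=0$ if $u=0$. Given $A'$, this variable is $1$-Lipschitz in $a$ and has second moment at most $s^2d$. So $\|\zeta\|_{L^{2p}}\lesssim s(\sqrt d+\sqrt p)$. By \eqref{eq:key} and \eqref{eq:u}, on $\Omega_1\cap\Omega_2\cap\{r=0\}$,
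\begin{equation}\label{eq:tail}
\|X_1-O\|_F\lesssim\Xi':=\Xi+\zeta(\|a\|_F+\|e\|_F),\qquad\text{where }\|\Xi'\|_{L^p}\lesssim\kappa_p .
\end{equation}

\medskip\noindent{\bf Step 4: the effective noise level.} Let $t_0=\tau/m_0\in[\tau,2\tau]$, so that $O=\PP(I+t_0G_1)$. Then
\[
|m_0-\mu(t_0)|=\frac1{2d}\Big|\E\|X_1-I\|_F^2-\E\|O-I\|_F^2\Big|\le\frac{2\omega}{\sqrt d}.
\]
Hence $|t_0\mu(t_0)-\tau|\le4\tau\omega/\sqrt d$, and Lemma~\ref{lem:mu} gives $|t_0-t_*|\le8\tau\omega/\sqrt d$. So $m_*=\tau/t_*$ satisfies $|m_0-m_*|\le8\omega/\sqrt d$. Also $m_*\ge1-\delta$ by \eqref{eq:texp}. On $\Omega_2$ it follows that
\begin{equation}\label{eq:OO}
\|O-O_1\|_F=\|\eta(m_0I+\tau G_1)-\eta(m_*I+\tau G_1)\|_F\le8\omega/\rho .
\end{equation}

\medskip\noindent{\bf Step 5: conclusion.} Part (a) follows from \eqref{eq:omega}, \eqref{eq:OO} and $\Pr(\Omega_2^c)\le q_0$.

For (b), the assumption $nq\le1$ gives $\omega\lesssim\kappa_2$. Take $p=4\log n$. By Markov's inequality, $\Xi'\le3\|\Xi'\|_{L^p}$ with probability at least $1-n^{-4}$. Now combine \eqref{eq:tail} and \eqref{eq:OO}.

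For (c), let $X_j^{(1)}$ be the block of $\Phi(0)$ with label $j$. It is a function of $A'$, hence independent of $G_1$. By \eqref{eq:u}, $\E\|X_--\Phi(0)\|_F^2\lesssim\eps^2d+ndq_0$. The $n-1$ blocks contribute equally, by exchangeability.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:compare}}

\begin{proof}
The argument is deterministic. Put $\tX=\PP(h)$, $M=I-\Delta$ and $\widetilde M=Z^\top\tX/n$. On $\Omega$ we have $h=ZM+AX+X\Delta$ and $(1-\delta)I\preceq M\preceq I$.

\medskip\noindent{\bf Step 1: an approximate dual certificate.} Take an SVD $h_i=U_i\Sigma_iV_i^\top$ with $\tX_i=U_iV_i^\top$, and let $\Gamma_i=U_i\max(\Sigma_i,\rho I)U_i^\top$. Comparing singular values shows that $\Gamma_i\tX_i=h_i+\rho(\tX_i-X_i)$. Let $\Lambda$ be block diagonal with the symmetric blocks $\Gamma_i-\tX_i\Delta\tX_i^\top\succeq(\rho-\delta)I$. Then
\begin{equation}\label{eq:cert}
(\Lambda-A)\tX=ZM+F,\qquad F:=(\rho\,\mathrm{Id}-A)(\tX-X)-(\tX-X)\Delta,\qquad\|F\|_F\le r .
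\end{equation}
By \eqref{eq:id}, $\|\sym\widetilde M-M\|_F=\|\Delta(\tX-Z)-\Delta(X-Z)\|_F\le2r/\sqrt n$.

Multiplying \eqref{eq:cert} by $\tX^\top$ on the left gives a symmetric matrix. Hence $\|\sk(\widetilde M^\top M)\|_F\le r/\sqrt n$. With $K=\sk\widetilde M$,
\[
\sk(\widetilde M^\top M)=\sk\big((\sym\widetilde M-M)M\big)-\tfrac12(KM+MK).
\]
The last term has Frobenius norm at least $(1-\delta)\|K\|_F$. So $\|K\|_F\le4r/\sqrt n$. Set $L=\Lambda-C/n$. Since $L\tX=Z(M-\widetilde M)+F$, we obtain
\begin{equation}\label{eq:res}
\|\widetilde M-M\|_F\le\frac{6r}{\sqrt n},\qquad\|L\tX\|_F\le7r .
\end{equation}
The matrix $L$ is a rank $d$ perturbation of $\Lambda-A\succeq(\rho-2\delta)\mathrm{Id}$. So at most $d$ of its eigenvalues lie below $\rho-2\delta$. Also, every feasible point $\mathsf X$ of \eqref{eq:sdr} satisfies
\begin{equation}\label{eq:dual}
\lag C,\mathsf X\rag/n=\Tr\Lambda-\lag L,\mathsf X\rag .
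\end{equation}

\medskip\noindent{\bf Step 2: tightness.} If $r=0$, then $LX=0$. Hence $L\succeq0$, and its kernel is the column space of $X$. By \eqref{eq:dual}, $XX^\top$ is optimal, and every optimal point has the form $XNX^\top$ with $N\in\RR^{d\times d}$. The constraint on the diagonal blocks forces $N=I$.

\medskip\noindent{\bf Step 3: distance to the MLE.} Let $\Pi$ be the projection onto the orthogonal complement of the columns of $\tX$. By \eqref{eq:res}, $\|L-\Pi L\Pi\|\le14r/\sqrt n\le14\delta$. So $\Pi L\Pi$ has at most $d$ eigenvalues below $\rho-16\delta$, and the columns of $\tX$ account for all of them. Thus $\lag U,LU\rag\ge(\rho-16\delta)\|U\|_F^2$ whenever $\tX^\top U=0$.

Write $\hZ=\tX V+U$ with $\tX^\top U=0$. Then $I-VV^\top$ is positive semidefinite with trace $\|U\|_F^2/n$. Also $\|\tX^\top L\tX\|\le7\delta n$. The optimality of $\hZ$ and \eqref{eq:dual} give
\begin{align*}
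0\ge\lag L,\hZ\hZ^\top-\tX\tX^\top\rag&=\lag U,LU\rag+2\lag L\tX V,U\rag-\lag\tX^\top L\tX,I-VV^\top\rag\\
&\ge(\rho-23\delta)\|U\|_F^2-14r\|U\|_F .
\end{align*}
Hence $\|U\|_F\le28r/\rho$. By \eqref{eq:dF}, $\|\hZ-\tX Q'\|_F\le40r/\rho$ for some $Q'\in\Od$. With \eqref{eq:res}, this yields
\[
\|Z^\top\hZ/n-MQ'\|_F\le\frac{41r}{\rho\sqrt n}\le41\rho<\frac12 .
\]
So $Z^\top\hZ$ is invertible. Since $\PP(MQ')=Q'$, \eqref{eq:li} gives $\|Q-Q'\|_F\lesssim r/\sqrt n$. Therefore
\[
\|\hZ Q^\top-X\|_F\le\sqrt n\,\|Q-Q'\|_F+40r/\rho+r\lesssim r .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:eig} and Corollary~\ref{cor:risk}}\label{app:eig}

\begin{proof}[\bf Proof of Theorem~\ref{thm:eig}]
Put $t=t_\eig$, $N=(n-1)d$, $\theta=1+\eps^2$ and $\beta=\theta-2\eps=(1-\eps)^2\gtrsim1$. Note that $t^2d=\eps^2/(1-\eps^2)$. Let $\widetilde A=A+D$ be as in \eqref{eq:norm}. The event
\[
\Omega'=\big\{\max(\|A\|,\|\widetilde A\|)\le\theta-\beta/2\big\}
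\]
fails with probability at most $4e^{-\beta^2/(16s^2)}\lesssim s^2$. In an orthonormal basis $[Z/\sqrt n,\ Z_\perp]$, write
\[
\widetilde A=\begin{pmatrix}A_0&b^\top\\b&A_1\end{pmatrix}.
\]
The three blocks are independent. The matrices $A_0/s$ and $A_1/s$ are GOE, and $b/s$ is an $N\times d$ standard Gaussian matrix.

\medskip\noindent{\bf Step 1: approximate eigenvectors.} Let $R=f(A_1)$, where $f(x)=1/\max(\theta-x,\beta/2)$. On $\Omega'$ we have $R=(\theta-A_1)^{-1}$. The functions $f$ and $f^2$ are bounded and Lipschitz. Their integrals against the semicircle law on $[-2\eps,2\eps]$ are $c_1=1$ and $c_2=(1-\eps^2)^{-1}$.

We use a weak consequence of eigenvalue rigidity \cite{EYY12}: the $W_1$-distance between the empirical spectral law of $A_1/(s\sqrt N)$ and the semicircle law on $[-2,2]$ has $L^2$ norm $O(N^{-1/2})$. Since $s^2N=\eps^2(1-1/n)$, it gives $\|s^2\Tr R^k-\eps^2c_k\|_{L^2}\lesssim\eps^2/\sqrt n$ for $k=1,2$. Given $A_1$, the matrix $b^\top R^kb$ has mean $(s^2\Tr R^k)I$, and each of its entries has variance $O(s^4N)$. Hence
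\begin{equation}\label{eq:quad}
\|b^\top R^kb-\eps^2c_kI\|_{L^2}\lesssim\eps^2\sqrt{d/n},\qquad k=1,2 .
\end{equation}
Set $V=Z+\sqrt n\,Z_\perp Rb$. On $\Omega'$,
\begin{equation}\label{eq:eigres}
(C/n+D-\theta)V=Z\big(A_0+b^\top Rb-\eps^2I\big).
\end{equation}
By \eqref{eq:quad} and $\|A_0\|_{L^2}\lesssim sd$, the right side has $L^2$ norm $O(\eps\sqrt d)$.

\medskip\noindent{\bf Step 2: Gaussian coupling.} The law of $Rb$ is invariant under left multiplication by $\mathrm O(N)$. So $\sqrt n\,Rb=UT$, where $T=(nb^\top R^2b)^{1/2}$ and $U$ is uniformly distributed among $N\times d$ matrices with orthonormal columns. Take new independent standard Gaussian matrices $\Gamma\in\RR^{N\times d}$ and $\Gamma_0\in\RR^{d\times d}$, and let $T'=(\Gamma^\top\Gamma)^{1/2}$. Then
\[
\mathbf G=Z_\perp UT'+Z\Gamma_0/\sqrt n
\]
is an $nd\times d$ standard Gaussian matrix. Let $G_i$ be its blocks, so that $S^\sharp=Z+t\mathbf G$.

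Put $\lambda=t\sqrt{nd}$. Both $T^2$ and $t^2T'^2$ are within $O(\eps^2\sqrt{nd})$ of $\lambda^2I$ in $L^2$. For $T^2$ this is \eqref{eq:quad}, and for $t^2T'^2$ it is a variance computation. Every $B\succeq0$ satisfies $\|B-\lambda I\|_F\le\|B^2-\lambda^2I\|_F/\lambda$. Therefore
\[
\|V-S^\sharp\|_{L^2}\le\|T-tT'\|_{L^2}+td\lesssim\eps\sqrt d .
\]
The Cauchy--Schwarz inequality in each block gives $\E\|DS^\sharp\|_F^2\lesssim ns^2d^2=\eps^2d$. Combining these bounds with \eqref{eq:eigres},
\begin{equation}\label{eq:res2}
\|1_{\Omega'}(C/n-\theta)S^\sharp\|_{L^2}\lesssim\eps\sqrt d .
\end{equation}

\medskip\noindent{\bf Step 3: the spectral gap.} Let $S'=\sqrt{1-\eps^2}\,S^\sharp$ and $S''=\sqrt n\,S'(S'^\top S')^{-1/2}$. We have $\E S'^\top S'=nI$ and $\|S'^\top S'-nI\|_{L^2}\lesssim\eps\sqrt{nd}$. Hence $\|S'-S''\|_{L^2}\lesssim\eps\sqrt d$.

On $\Omega'$, all eigenvalues of $C/n$ except the top $d$ are at most $\|A\|\le\theta-\beta/2$. So the component of $S^\sharp$ orthogonal to $\widehat S^\eig$ has Frobenius norm at most $(2/\beta)\|(C/n-\theta)S^\sharp\|_F$. By \eqref{eq:dF} and \eqref{eq:res2},
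\[
\E\,d_F^2(\widehat S^\eig,S'')\lesssim\eps^2d+nd\,\Pr(\Omega'^c)\lesssim\eps^2d .
\]
This proves the first claim.

If $\SNR\ge3$, then $2t\sqrt d\le0.71$. So $\sigma_{\min}(I+tG_i)\ge0.1$ except with probability $e^{-c/t^2}$. Apply \eqref{eq:li} to the blocks where this holds, and bound the squared error of every other block by $4d$. The second claim follows, because $t^{-2}\ge8n/(9\sigma^2)\ge8d$ allows us to absorb the factor $d$ into the exponential.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:risk}]
Take $\gamma=1/2$. By Lemma~\ref{lem:mu}, $\mathcal R(t_*)$ and $\mathcal R(t_\eig)$ are of order $\eps^2d$. Also $e^{-cn/\sigma^2}\lesssim\eps^8$. Since $d_F(\hZ,Z)=\|\hZ-ZQ\|_F$, Theorem~\ref{thm:main}(a) gives
\[
\E\,d_F^2(\hZ,Z)=n\mathcal R(t_*)\big(1+O(n^{-1/2}+\eps^3)\big).
\]
The blocks of $\PP(S^\sharp)$ are i.i.d.\ with mean $\mu(t_\eig)I$. So their average is within $O(\eps\sqrt{d/n})$ of this mean in $L^2$. By \eqref{eq:li}, $d_F(\PP(S^\sharp),Z)$ and $\|\PP(S^\sharp)-Z\|_F$ then differ by $O(\eps\sqrt d)$ in $L^2$. Theorem~\ref{thm:eig} now gives the same formula for $\hZ^\eig$, with $t_\eig$ in place of $t_*$.

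By Lemma~\ref{lem:mu}, $(\log\mathcal R)'(t)=(2+O(\eps))/t$ between $t_*$ and $t_\eig$. By \eqref{eq:texp},
\[
\log\frac{t_\eig^2}{t_*^2}=\eps^2-\frac{d-1}{2d}\,\eps^2+O(\eps^3+n^{-1}).
\]
The claim follows.
\end{proof}

\section{Proof of Corollary~\ref{cor:CR}}

\begin{lemma}\label{lem:anti}
If $t\sqrt d$ is below a small absolute constant, then for all $x,y\ge0$,
\[
\Pr\big(x\le\|\PP(I+tG)-I\|_F\le x+y\big)\lesssim y/t+e^{-c/t^2}.
\]
\end{lemma}
\begin{proof}
Write $\sk G=\lambda U$ with $\lambda\ge0$ and $\|U\|_F=1$, and condition on $\sym G$ and $U$. Then $\lambda$ has a $\chi$ distribution, whose density is bounded by an absolute constant.

Fix a small $c_0>0$. The function $\lambda\mapsto t\|\sym G+\lambda U\|$ is even and convex. So the set of $\lambda\ge0$ where it is at most $c_0$ is either empty or an interval $[0,\lambda_0]$. On this interval let $v(\lambda)=\PP(I+t\sym G+t\lambda U)-I$. Then $v(0)=0$, and $\|v'-tU\|_F\le t/10$ by \eqref{eq:dP}. Hence $\|v-t\lambda U\|_F\le t\lambda/10$, and
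\[
\frac{\mathrm d}{\mathrm d\lambda}\|v\|_F=\frac{\lag v,v'\rag}{\|v\|_F}\ge\frac t2 .
\]
The values $\lambda\le\lambda_0$ with $x\le\|v\|_F\le x+y$ thus form an interval of length at most $2y/t$. Finally, $\Pr(t\|G\|>c_0)\le e^{-c/t^2}$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:CR}]
The matrix $\hZ\hZ^\top-ZZ^\top$ has rank at most $2d$. The Eckart--Young theorem and the optimality of $\hZ$ give
\[
\|W\|_F^2-2d\|W\|^2\le\sigma^{-2}\|C-\hZ\hZ^\top\|_F^2\le\|W\|_F^2 .
\]
Here $\|W\|^2=O_\Pr(nd)$, and $\|W\|_F^2/2$ is $\chi^2$ with $n(n-1)d^2/2$ degrees of freedom. So $\widehat\sigma/\sigma=1+O_\Pr(1/n)$, and Lemma~\ref{lem:mu} gives $\widehat t/t_*=1+O_\Pr(1/n)$. By Pinsker's inequality, the laws of $tG$ and $t_*G$ are at total variation distance $O(d|t/t_*-1|)$. Hence
\[
\sup_x|F_{\widehat t}(x)-F_{t_*}(x)|=O_\Pr(d/n)=o_\Pr(1).
\]

Let $w=\|\PP(I+t_*G_i)-I\|_F$. It differs from $\|\hZ_i-Z_iQ\|_F$ by at most $\|E_i\|_F$. Since $\tau\to0$, Theorem~\ref{thm:main}(a) with $\gamma=1/2$ gives
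\[
\|E_i\|_{L^2}/t_*\lesssim\eps d/\sqrt n+\sqrt q/\tau\to0 .
\]
By Lemma~\ref{lem:anti}, $F_{\widehat t}(\|\hZ_i-Z_iQ\|_F)=F_{t_*}(w)+o_\Pr(1)$. The same lemma shows that the largest atom of $w$ tends to zero. So $F_{t_*}(w)$ converges in law to the uniform distribution on $[0,1]$, and the claim follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BBS17} A.~S. Bandeira, N.~Boumal, and A.~Singer. Tightness of the maximum likelihood semidefinite relaxation for angular synchronization. \emph{Math. Program.}, 163:145--167, 2017.
\bibitem{BN11} F.~Benaych-Georges and R.~R. Nadakuditi. The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. \emph{Adv. Math.}, 227, 2011.
\bibitem{DS01} K.~R. Davidson and S.~J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, vol.~I, 2001.
\bibitem{EK13} N.~El~Karoui, D.~Bean, P.~J. Bickel, C.~Lim, and B.~Yu. On robust regression with high-dimensional predictors. \emph{Proc. Natl. Acad. Sci.}, 110, 2013.
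\bibitem{EYY12} L.~Erd\H{o}s, H.-T. Yau, and J.~Yin. Rigidity of eigenvalues of generalized Wigner matrices. \emph{Adv. Math.}, 229, 2012.
\bibitem{GZ23} C.~Gao and A.~Y. Zhang. Optimal orthogonal group synchronization and rotation group synchronization. arXiv:2109.13491.
\bibitem{JMR16} A.~Javanmard, A.~Montanari, and F.~Ricci-Tersenghi. Phase transitions in semidefinite relaxations. \emph{Proc. Natl. Acad. Sci.}, 113:E2218--E2223, 2016.
\bibitem{Led01} M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. AMS, 2001.
\bibitem{Li95} R.-C. Li. New perturbation bounds for the unitary polar factor. \emph{SIAM J. Matrix Anal. Appl.}, 16, 1995.
\bibitem{L22} S.~Ling. Improved performance guarantees for orthogonal group synchronization via generalized power method. \emph{SIAM J. Optim.}, 32, 2022. arXiv:2012.00470.
\bibitem{Luo26} S.~Luo. Uncertainty quantification of least squares estimator for generalized orthogonal Procrustes problems. arXiv:2612.00054.
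\bibitem{MPV87} M.~M\'ezard, G.~Parisi, and M.~A. Virasoro. \emph{Spin Glass Theory and Beyond}. World Scientific, 1987.
\bibitem{MV21} A.~Montanari and R.~Venkataramanan. Estimation of low-rank matrices via approximate message passing. \emph{Ann. Statist.}, 49, 2021.
\bibitem{PHCH26} H.~Peng, D.~Han, X.~Chen, and M.~Huang. NS-RGS: Newton-Schulz based Riemannian gradient method for orthogonal group synchronization. arXiv:2604.07372.
\bibitem{PWBM18} A.~Perry, A.~S. Wein, A.~S. Bandeira, and A.~Moitra. Message-passing algorithms for synchronization problems over compact groups. \emph{Comm. Pure Appl. Math.}, 71, 2018.
\bibitem{P86} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, 1986.
\bibitem{Z22} A.~Y. Zhang. Exact minimax optimality of spectral methods in phase synchronization and orthogonal group synchronization. arXiv:2209.04962.
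\bibitem{Z25} A.~Y. Zhang. Tightness of SDP and Burer-Monteiro factorization for phase synchronization in high-noise regime. arXiv:2510.01522.
\bibitem{ZB18} Y.~Zhong and N.~Boumal. Near-optimal bounds for phase synchronization. \emph{SIAM J. Optim.}, 28:989--1016, 2018.
\bibitem{ZL24} Z.~S. Zhong and S.~Ling. Uncertainty quantification of spectral estimator and MLE for orthogonal group synchronization. arXiv:2408.05944.
\end{thebibliography}

\end{document}
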